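\documentclass[12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Vanishing theorems via Hodge theory on a fiber]
{Vanishing theorems for projective analytic morphisms
via Hodge theory on a fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bV}{\mathbb V}
\newcommand{\fm}{\mathfrak m}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

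\begin{document}

\begin{abstract}
We give a short proof of Fujino's strict support and vanishing theorem for
analytic simple normal crossing pairs. Hodge theory enters only through
harmonic forms on compact K\"ahler orbifolds lying in a single fiber.
The proof uses no Hodge modules, no variations of Hodge structure, no
$L^2$ methods on noncompact manifolds, and no earlier theorem of Kodaira
or Koll\'ar type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Koll\'ar's torsion-freeness and vanishing theorems \cite{kollar1} were
extended to algebraic simple normal crossing pairs by Ambro and Fujino
(see \cite{ambro1} and \cite[Chapter 5]{fujino-foundations}). In that form
they underlie the minimal model theory of log canonical pairs. The algebraic
proofs begin by compactifying the morphism, which is in general impossible
over an analytic base. Fujino got around this with Saito's mixed Hodge
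modules and obtained the theorem below. Our aim is to prove it, in the same
generality, by classical means.

\begin{thm}[{Main theorem, \cite[Theorem 1.1]{fujino}}]\label{main}
Suppose that $f\colon X\to Y$ is a projective morphism of complex analytic
spaces, that $(X,\Delta)$ is an analytic simple normal crossing pair with
$\Delta$ a boundary $\mathbb R$-divisor, and that $\cL$ is a line bundle
on $X$. The following statements hold for all $q\geq 0$.
\begin{itemize}
\item[(i)] \textup{(Strict support condition).}
Assume that $\cL-(\omega_X+\Delta)$ is $f$-semiample. Then each associated
subvariety of $R^qf_*\cL$ has the form $f(W)$ for a stratum $W$ of
$(X,\Delta)$.
\item[(ii)] \textup{(Vanishing theorem).}
Let $\pi\colon Y\to Z$ be a second projective morphism, and assume that
$\cL-(\omega_X+\Delta)\sim_{\mathbb R}f^*\mathcal H$ with $\mathcal H$ a
$\pi$-ample $\mathbb R$-line bundle. Then $R^p\pi_*R^qf_*\cL=0$ for all
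$p>0$.
\end{itemize}
\end{thm}

\begin{rem}\label{conventions}
The terminology is that of \cite[Remark 1.3]{fujino}. Thus $\mathbb R$-line
bundles are elements of $\Pic\otimes_{\mathbb Z}\mathbb R$, written
additively, and $\sim_{\mathbb R}$ is equality in this group. The divisor
$\Delta$ is understood to be a finite real combination of Cartier divisors,
so that it has a class there. An $\mathbb R$-line bundle is relatively ample
(resp.~semiample) if it is a finite positive combination of relatively ample
(resp.~semiample) line bundles. We write
$\cL\sim_{\mathbb Q}\omega_X+\Delta$ if, for some integer $m>0$, the divisor
$m\Delta$ is Cartier and
$\cL^{\otimes m}\simeq\omega_X^{\otimes m}(m\Delta)$.
\end{rem}

The idea of the proof is that no compactification is needed, because the
infinitesimal neighborhoods of a fiber are already projective. By slicing,
(i) reduces to the following claim: if $f^{-1}(y)$ contains no stratum, then
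a general $g$ in the maximal ideal $\fm_y$ is a nonzerodivisor on
$(R^qf_*\cL)_y$. We blow up until $\fm_y\cO_X=\cO_X(-F)$ and filter $\cL$ by
the subsheaves
\[
\cL\bigl(\lfloor\Delta\rfloor-\lfloor\Delta+tF\rfloor\bigr),\qquad t\geq 0.
\]
Each graded piece is a line bundle on a reduced projective divisor
$T\leq F$. Since $-F$ is free, the subsheaf at this jump is again of the form
$\omega_X+\Theta$ with $\Theta$ a boundary. Moreover, $\Theta$ can be chosen
to contain every component of the divisor of $g$ other than those of $T$.
Hodge theory on $T$ then shows that $g$ kills no cohomology class of the
graded piece, and the theorem on formal functions gives the claim. Part (ii)
is deduced from (i), applied to $f$ and to an affine cone.

Besides the Hodge theorem in the compact case, we use Hironaka's
principalization on manifolds, Serre duality on projective schemes, and
basic facts on coherent analytic sheaves. The algebraic case of
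Theorem \ref{main} is not assumed. We now describe the other proofs and the
sources of the ideas that we borrow.

\begin{say}[Earlier proofs]
The proof in \cite{fujino} combines a weight spectral sequence of mixed Hodge
modules with Takegoshi's theorem \cite{takegoshi}, which rests on harmonic
theory on noncompact manifolds. It also uses the analytic Kawamata--Viehweg
theorem, a reduction to globally embedded pairs, and Kawamata coverings.
Fujino and Fujisawa \cite{fujino-fujisawa} replace the Hodge modules by
variations of mixed Hodge structure and keep the other ingredients.
Murayama \cite{murayama} treats many categories of spaces at once, using
Noetherian approximation, cubical hyperresolutions, and relative GAGA.
Chan, Choi, and Matsumura \cite{ccm} prove a related injectivity theorem for
globally embedded pairs by means of Takegoshi's harmonic forms and residue
formulae. Each of these papers contains further results that we do not treat.
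\end{say}

\begin{say}[Topological proofs of injectivity]
If the cohomology of a line bundle comes from a constructible subsheaf whose
stalks vanish along a divisor, then an injectivity theorem follows. This
principle is due to Koll\'ar and Esnault--Viehweg (see
\cite[Chapter 9]{kollar2} and \cite[\S 5]{ev}). For reduced boundaries and
reducible spaces, see \cite{kawamata1}, \cite{ambro2}, and
\cite[Chapter 5]{fujino-foundations}.
\end{say}

\begin{say}[Lifting to thickenings]
A constructible sheaf does not see nilpotents, so classes coming from it lift
to every thickening. This observation of Du Bois and Jarraud \cite{dj} was
applied to exceptional divisors by Steenbrink \cite{steenbrink}, to successive
infinitesimal neighborhoods by Kawamata \cite{kawamata2}, and to Du Bois
families by Koll\'ar and Kov\'acs \cite{kk}. Theorem \ref{compact} combines
it with the preceding principle.
\end{say}

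\begin{say}[Jumping numbers and special fibers]
Our filtration is the one which defines the jumping numbers of multiplier
ideals. Its graded pieces were related to Hodge theory by Budur
\cite{budur}. Over a power series ring in one variable, Kodaira-type
vanishing is deduced from the special fiber in \cite[Appendix B]{bfj}. What
appears to be new here is Proposition \ref{point}, which uses this filtration
to produce a nonzerodivisor over an arbitrary base.
\end{say}

Section \ref{sec2} fixes the definitions, states the results that we quote,
and proves two reduction lemmas. Section \ref{sec3} contains the Hodge
theory, in the form of an injectivity theorem on a compact divisor. Parts (i)
and (ii) of Theorem \ref{main} are proved in Sections \ref{sec4} and
\ref{sec5}.

All analytic spaces are Hausdorff with countable topology. By treating
connected components separately, we assume that $X$ has pure dimension $n$.
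Our reference for coherent analytic sheaves is \cite{banica}.

\section{Preliminaries}\label{sec2}

We begin with the objects of Theorem \ref{main}, described in coordinates.

\begin{defn}[Analytic simple normal crossing pairs]\label{snc}
A pair $(X,\Delta)$ is an \emph{analytic simple normal crossing pair}, or
\emph{snc pair}, if the irreducible components of $X$ and of $\Supp\Delta$
are smooth and, locally on $X$,
\[
X=\{x_1\cdots x_a=0\}\subset M,\qquad
\Delta=\sum_j b_j\{z_j=0\}|_X.
\]
Here $M$ is a manifold of dimension $n+1$, and the $x_i$ and $z_j$ are
distinct members of a coordinate system on $M$. We call $\Delta$ a
\emph{boundary} if all $b_j$ lie in $[0,1]$.

Let $(X,D)$ be an snc pair with $D$ reduced. An $\mathbb R$-divisor is
\emph{carried by $D$} if it is locally a linear combination of the branches
$\{z_j=0\}|_X$ of $D$. Its round-down $\lfloor\,\cdot\,\rfloor$ and
fractional part $\{\,\cdot\,\}$ are then carried by $D$ as well. It is
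Cartier if its coefficients are integers.
\end{defn}

\begin{defn}[Strata]\label{strata}
Let $(X,\Delta)$ be an snc pair with $\Delta$ a boundary. Its \emph{strata}
are the connected closed submanifolds of $X$ which are locally of the form
\[
\{x_i=z_j=0\ \text{for}\ i\in I,\ j\in J\},
\]
where $I\neq\emptyset$ and $b_j=1$ for all $j\in J$. These are the components
of $X$ and the images of the log canonical centers on its normalization.
They form a locally finite family.
\end{defn}

\begin{say}[Bertini's theorem]\label{bertini}
Let $(X,D)$ be an snc pair with $D$ reduced. Let $H$ vary in a free
finite-dimensional linear system on $X$, or among the level sets of a
holomorphic function. By Sard's theorem, almost every $H$ is transversal to
all strata of $(X,D)$. We call such an $H$ \emph{general}; it may be empty.
A local equation of a general $H$ can be taken as a further coordinate in
Definition \ref{snc}. Hence $(X,D+H)$ and $(H,D|_H)$ are snc pairs. If
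$\Delta$ is a boundary carried by $D$, the strata of $(H,\Delta|_H)$ are the
connected components of the sets $W\cap H$, with $W$ a stratum of
$(X,\Delta)$.
\end{say}

We quote four classical theorems.

\begin{thm}[{Siu, \cite[Theorem 4]{siu}}]\label{siu}
A coherent sheaf $\cF$ on an analytic space has a locally finite family of
irreducible closed analytic subsets, its \emph{associated subvarieties},
whose local branches at any point $y$ correspond to the associated primes of
$\cF_y$.
\end{thm}

In particular, a section of a line bundle acts injectively on $\cF$ unless it
vanishes identically on an associated subvariety.

\begin{thm}[{Grauert, Remmert; see \cite[Chapters III and IV]{banica}}]
\label{grauert}
Let $f\colon X\to Y$ be projective, let $\cF$ be coherent on $X$, and let
$y\in Y$ have ideal sheaf $\fm_y$.
\begin{itemize}
\item[(i)] The sheaf $R^qf_*\cF$ is coherent, and the $\fm_y$-adic completion
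of its stalk at $y$ is $\varprojlim_k H^q(X,\cF/\fm_y^k\cF)$. Hence the stalk
injects into this limit.
\item[(ii)] Let $\cA$ be an $f$-ample line bundle and let $k\gg0$. Over a
neighborhood $U$ of $y$, the bundle $\cA^{\otimes k}$ defines a closed
embedding into some $U\times\mathbb P^r$, and
$R^qf_*(\cF\otimes\cA^{\otimes k})=0$ for $q>0$.
\end{itemize}
\end{thm}

We also recall that a composite of projective morphisms is projective over
any relatively compact open subset of the base.

\begin{thm}[Hironaka; see \cite{bm} and \cite{wlodarczyk}]\label{hironaka}
Let $B$ be a reduced simple normal crossing divisor on a complex manifold
$V$, and let $\mathcal I\subset\cO_V$ be a coherent ideal whose zero set is
compact and nowhere dense. There is a finite sequence of blow-ups
\[
V_l\to\cdots\to V_0=V
\]
with the following properties. Put $B_0=B$, and let $B_{i+1}$ be the reduced
preimage of $B_i\cup C_i$, where $C_i\subset V_i$ is the center. Each $C_i$
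is a connected submanifold which lies over the zero set of $\mathcal I$ and
has simple normal crossings with $B_i$. The ideal $\mathcal I\cO_{V_l}$
defines a divisor supported on $B_l$. Centers of codimension one are allowed.
\end{thm}

\begin{thm}[Hodge, Baily \cite{baily}]\label{hodge}
On a compact K\"ahler orbifold, every Dolbeault class of type $(0,q)$ with
values in a unitary flat orbifold line bundle contains exactly one $d$-closed
form.
\end{thm}

This form is the harmonic representative. Indeed, the Laplacians of
$\partial$ and $\bar\partial$ agree, and $\partial^*$ kills all
$(0,q)$-forms. So a $(0,q)$-form is harmonic exactly when it is $d$-closed.

The next two lemmas are routine reductions. In both, $f$, $(X,\Delta)$, and
$\cL$ are as in the first sentence of Theorem \ref{main}, and $Y$ may be
shrunk around a fixed point $y$.

\begin{lem}\label{perturb}
If $\cL-(\omega_X+\Delta)$ is $f$-semiample, then there is a boundary
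$\mathbb Q$-divisor $\Delta'$ such that $(X,\Delta')$ is an snc pair with the
same strata as $(X,\Delta)$ and $\cL\sim_{\mathbb Q}\omega_X+\Delta'$.
\end{lem}

\begin{proof}
Write $\cL-(\omega_X+\Delta)=\sum a_i\cM_i$ with $a_i>0$ and $\cM_i$
$f$-semiample. After shrinking $Y$ and passing to powers, each $\cM_i$ is
generated by finitely many sections and $a_i<1$. Add $a_iH_i$ to $\Delta$ for
successive general divisors $H_i$ of $\cM_i$. This keeps
$\lfloor\Delta\rfloor$ and gives $\cL\sim_{\mathbb R}\omega_X+\Delta$.

Now write $\{\Delta\}=\sum b_j\Delta_j$, where the $b_j\in(0,1)$ are the
finitely many distinct nonzero coefficients. The $\Delta_j$ are reduced
Cartier divisors. The condition
\[
\cL-\omega_X-\lfloor\Delta\rfloor\sim_{\mathbb R}\sum\beta_j\Delta_j
\]
is a system of linear equations in $(\beta_j)$ defined over $\mathbb Q$.
It has the solution $(b_j)$, hence also a rational solution with all
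$\beta_j\in(0,1)$. Take $\Delta'=\lfloor\Delta\rfloor+\sum\beta_j\Delta_j$.
\end{proof}

\begin{lem}\label{blowup}
Assume that $\cL\sim_{\mathbb Q}\omega_X+\Delta$ and that $f^{-1}(y)$ contains
no stratum of $(X,\Delta)$. We can replace $(X,\Delta,\cL)$, keeping these
assumptions and the sheaves $R^qf_*\cL$, so that the following holds. There
is an snc pair $(X,D)$, with $D$ reduced, such that
$\fm_y\cO_X=\cO_X(-F)$ and both $F$ and $\Delta$ are carried by $D$.
\end{lem}

\begin{proof}
We keep track of a reduced $D$ carrying $\Delta$, starting from
$D=\Supp\Delta$. For a component $X_1$ of $X$, let $B(X_1)$ be the simple
normal crossing divisor cut out on $X_1$ by $D$ and the other components
of $X$.
\setcounter{step}{0}

\begin{step}[One blow-up]\label{blowup1}
Let $C\subset X_1\cap f^{-1}(y)$ be a connected closed submanifold having
simple normal crossings with $B(X_1)$. Let $\mu\colon X'\to X$ be the blow-up
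along $C$, with exceptional Cartier divisor $E$.

Locally, we extend coordinates from $X_1$ to $M$, so that $C$ becomes a
coordinate subspace in a chart for $(X,D)$. Then $X'$ is the strict transform
of $X$ under the blow-up $\sigma\colon M'\to M$ along $C$, whose exceptional
divisor we also call $E$. Let $D'$ be the reduced preimage of $D\cup C$. The
usual charts of $M'$ give the local form of Definition \ref{snc} for
$(X',D')$. Every component of $X'$ or $D'$ is the blow-up of a manifold along
a submanifold, or a component of the exceptional divisor of such a blow-up,
and is therefore smooth. Thus $(X',D')$ is an snc pair.

Put $c=n+1-\dim C$. Let $k$ be the number of components of $X$ containing
$C$, and let $\delta$ be the multiplicity of $\Delta|_{X_1}$ along $C$. As $C$
is not a stratum, $k+\delta<c$. Hence
$e:=c-1-k-\lfloor\delta\rfloor\geq0$. Set
\[
\Delta'=\mu^*\Delta-\lfloor\delta\rfloor E,\qquad \cL'=(\mu^*\cL)(eE).
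\]
We have $\sigma^*X=X'+kE$, so adjunction gives
$\omega_{X'}\simeq(\mu^*\omega_X)((c-1-k)E)$. Therefore
$\cL'\sim_{\mathbb Q}\omega_{X'}+\Delta'$. The divisor $\Delta'$ is a boundary
carried by $D'$, with coefficient $\{\delta\}<1$ along $E$. So no stratum of
$(X',\Delta')$ lies in $E$, and consequently none lies over $y$.

For $0\leq j\leq c-1$ we have $R\sigma_*\cO_{M'}(jE)=\cO_M$. This is standard
for $j=0$, and the other cases follow because $\cO_{\mathbb P^{c-1}}(-j)$ has
no cohomology for $1\leq j\leq c-1$. Apply this to the exact sequence
\[
0\to\sigma^*\cO_M(-X)\otimes\cO_{M'}((e+k)E)\to\cO_{M'}(eE)
\to\cO_{X'}(eE)\to0.
\]
We find that the natural map $\cO_X\to R\mu_*\cO_{X'}(eE)$ is an isomorphism.
Hence $R\mu_*\cL'\simeq\cL$, and we may replace $(X,\Delta,\cL,D)$ by
$(X',\Delta',\cL',D')$.
\end{step}

\begin{step}[Principalization]
Apply Theorem \ref{hironaka} to $X_1$, $B(X_1)$, and $\fm_y\cO_{X_1}$, and
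perform each of its blow-ups on the whole of $X$ as in Step \ref{blowup1}.
Afterwards $\fm_y\cO_{X_1}$ defines a divisor. Add its components to the list
of centers if they do not yet lie in $D$; they are components of $B(X_1)$, so
Step \ref{blowup1} applies. The divisor is then supported on $D$, and this
persists under further blow-ups. Treat in turn the finitely many components
of $X$ which meet $f^{-1}(y)$.

Near any point $x$, each ideal $\fm_y\cO_{X_i}$ is now generated by a monomial
in the equations $z_j$ of $D$. Restriction to $X_i\cap X_{i'}$ shows that this
monomial $\lambda$ does not depend on $i$. For $u\in\fm_y\cO_{X,x}$, the
holomorphic functions $(u/\lambda)|_{X_i}$ agree on the intersections of the
coordinate hyperplanes $X_i$. So they glue to a holomorphic function on $X$,
which is a unit for some $u$. Thus $\fm_y\cO_{X,x}=(\lambda)$.
\end{step}
These monomials define the required divisor $F$.
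\end{proof}

\section{Compact setting}\label{sec3}

All the Hodge theory in this paper is contained in the following statement.
The space $X$ need not be compact, but the sheaves in the conclusion have
compact support.

\begin{thm}\label{compact}
Let $(X,D)$ be an snc pair with $D$ reduced. Let $\Theta$ be a boundary
$\mathbb Q$-divisor and let $T$, $G$, $H$ be effective Cartier divisors, all
four carried by $D$. Assume that
\begin{itemize}
\item[(a)] $T$ is reduced and has no component in common with $\Theta$,
\item[(b)] $T\leq G$, $\Supp G\subset T\cup\Supp\Theta$, and
$\Supp H\subset\Supp\Theta$,
\item[(c)] $G$, with its possibly nonreduced structure, is a projective
scheme over $\mathbb C$.
\end{itemize}
If $\cM$ is a line bundle with $\cM\sim_{\mathbb Q}\omega_X+\Theta$, then the
natural map
\begin{equation}\label{eq-inj}
H^q\bigl(X,\cM(T)/\cM\bigr)\to H^q\bigl(X,\cM(G+H)/\cM(H)\bigr)
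\end{equation}
is injective for all $q$.
\end{thm}

\begin{proof}
Put $S=\lfloor\Theta\rfloor$, $\cN=\omega_X\otimes\cM^{-1}$, and
$\cN_0=\cN(S)$. Fix an isomorphism $\cN^{\otimes m}\simeq\cO_X(-m\Theta)$.
It identifies $\cN_0^{\otimes m}$ with the ideal $\cO_X(-m\{\Theta\})$.
Outside $\Supp\Theta$, the local sections of $\cN$ with $m$-th power $1$ span
a local system of rank one. Let $\bV\subset\cN$ be its extension by zero
to $X$. Define $\bV_0\subset\cN_0$ in the same way, with $\Supp\{\Theta\}$ in
place of $\Supp\Theta$. Restrictions of $\bV$ and $\bV_0$ are meant
topologically, and those of line bundles as coherent sheaves.

Step \ref{compact1} reduces the theorem to the surjectivity, for all $i$, of
\begin{equation}\label{eq-surj}
H^i(T,\bV|_T)\to H^i(T,\cN|_T).
\end{equation}
Steps \ref{compact2} and \ref{compact3} prove this surjectivity.
\setcounter{step}{0}

\begin{step}[Lifting and duality]\label{compact1}
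The stalks of $\bV$ vanish on $\Supp\Theta$. By (b), it follows that
$\bV\subset\cN(-H)$ and that $\bV|_{\Supp G}=\bV|_T$. So the map
$\bV|_T\to\cN|_T$ factors as
\[
\bV|_T\to\cN(-H)|_G\to\cN|_T.
\]
If \eqref{eq-surj} is surjective, then so is
\begin{equation}\label{eq-lift}
H^i(G,\cN(-H)|_G)\to H^i(T,\cN|_T).
\end{equation}
Both $T$ and $G$ are projective local complete intersections of pure
dimension $n-1$. The surjection $\cO_G\to\cO_T$ is dual to the inclusion
\[
\omega_T=\omega_X(T)/\omega_X\subset\omega_X(G)/\omega_X=\omega_G.
\]
By Serre duality \cite[III.7]{hartshorne} and GAGA, \eqref{eq-inj} is the
transpose of \eqref{eq-lift} for $i=n-1-q$, and is thus injective.
\end{step}

\begin{step}[Passage to strata]\label{compact2}
Let $T^p$ be the disjoint union of the strata of $(X,T+S)$ which lie in $T$
and have dimension $n-1-p$. These are projective manifolds. We claim that
alternating sums of restriction maps give compatible exact sequences of
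sheaves on $T$:
\begin{equation}\label{eq-mv}
\begin{split}
&0\to\bV|_T\to\bV_0|_{T^0}\to\bV_0|_{T^1}\to\cdots,\\
&0\to\cN|_T\to\cN_0|_{T^0}\to\cN_0|_{T^1}\to\cdots.
\end{split}
\end{equation}
To fix the signs, choose for each stratum $W$ an ordering of the branches of
$X$ and $T+S$ which contain it, and use the sign rule for oriented simplices.
The ordering can be chosen globally along $W$ because the components of $X$
and $D$ are smooth.

Exactness is local. Let $X$, $T$, $S$ have the equations $\prod x_i$,
$\prod y_j$, $\prod z_k$. The local pieces of $T^p$ are
\[
\{x_i=y_j=z_k=0\ \text{for}\ i\in I,\ j\in J,\ k\in K\},
\]
where $I,J\neq\emptyset$ and $|I|+|J|+|K|=p+2$. Split the stalk of the complex
$\cO_{T^\bullet}$ into finitely many summands, according to which of the
variables $x_i,y_j,z_k$ are absent from a monomial. Up to a vector space of
coefficients, each summand is a tensor product of three complexes, indexed by
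the sets $I$, $J$, $K$ of absent variables.

The first is the cochain complex of a simplex if some $x_i$ is absent, and is
zero otherwise. The same holds for the second with the $y_j$. The third allows
$K=\emptyset$, so it is exact unless no $z_k$ is absent. Hence there is
cohomology only for $p=0$. It consists of the series whose monomials are
divisible by $\prod z_k$ but by neither $\prod x_i$ nor $\prod y_j$, which is
$\cO_T(-S)$. Tensoring with $\cN_0$ gives the second row of \eqref{eq-mv}.
The first row has zero stalks on $\Supp\{\Theta\}$, and elsewhere its
exactness is the same computation for the monomial $1$.
\end{step}

\begin{step}[Closed forms of type $(0,q)$]\label{compact3}
Write locally $\{\Theta\}=\sum(a_l/m)\{v_l=0\}$ with $0<a_l<m$. By (a), the
$v_l$ are part of a coordinate system on each component $W$ of $T^p$. The
charts $v_l=w_l^m$ make $W$ a compact orbifold, compatibly with inclusions of
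strata.

This orbifold is K\"ahler. Let $\kappa$ be a K\"ahler form on the manifold
$W$, and let the $s_l$ be sections of Hermitian line bundles defining the
components of $\{\Theta\}|_W$. In a chart,
$\sqrt{-1}\,\partial\bar\partial\|s_l\|^{2/m}$ is smooth. It is the sum of a
form bounded by a multiple of $\kappa$ and a semipositive form which, along
$w_l=0$, is a positive multiple of $\sqrt{-1}\,dw_l\wedge d\bar w_l$. So
$\kappa+\varepsilon\sqrt{-1}\sum\partial\bar\partial\|s_l\|^{2/m}$ is an
orbifold K\"ahler form for small $\varepsilon>0$.

Let $e$ be a local generator of $\cN_0$ with $e^m=\prod v_l^{a_l}$. The
expressions $e/\prod w_l^{a_l}$ are unique up to $m$-th roots of unity. They
are therefore the flat frames of a unitary flat line bundle on each orbifold
$W$. Its invariant holomorphic sections form $\cN_0|_W$, and its invariant
flat sections form $\bV_0|_W$; both facts follow from $0<a_l<m$. Let
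$A^\bullet(W)$ and $A^{0,\bullet}(W)$ be its complexes of global smooth
orbifold forms, with differentials $d$ and $\bar\partial$. Taking invariants
under a finite group is exact, so these are the global sections of fine
resolutions of $\bV_0|_W$ and $\cN_0|_W$.

Let $B^q(W)$ be the space of $d$-closed forms of type $(0,q)$, and give
$B^\bullet(W)$ the zero differential. Restriction to a smaller stratum
preserves both closedness and type. Inclusion and projection therefore give
morphisms of double complexes
\[
B^\bullet(T^\bullet)\longrightarrow A^\bullet(T^\bullet)
\longrightarrow A^{0,\bullet}(T^\bullet).
\]
By Theorem \ref{hodge}, the composite is a quasi-isomorphism on each $T^p$,
hence on total complexes. So the second arrow is surjective on total
cohomology.
\end{step}
By \eqref{eq-mv}, the map that it induces there is \eqref{eq-surj}.
\end{proof}

\section{Proof of Theorem \ref{main} (i)}\label{sec4}

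Throughout this section $\cL-(\omega_X+\Delta)$ is $f$-semiample. We first
rule out unwanted associated points. This is the main step.

\begin{prop}\label{point}
If $f^{-1}(y)$ contains no stratum of $(X,\Delta)$, then some $g\in\fm_y$ acts
injectively on $(R^qf_*\cL)_y$.
\end{prop}

\begin{proof}
We may suppose that the fiber is nonempty. By Lemmas \ref{perturb} and
\ref{blowup}, we may assume that $\cL\sim_{\mathbb Q}\omega_X+\Delta$ and
$\fm_y\cO_X=\cO_X(-F)$, with $\Delta$ and $F$ carried by $D$. Shrink $Y$ so
that $\fm_y$ is generated by finitely many functions. They define a free
linear system in $|{-F}|$. Let $g$ be a general linear combination of them.
The divisor of $f^*g$ is $F+H$, where $H$ is general in the sense of
\ref{bertini}.
\setcounter{step}{0}

\begin{step}[The filtration]
As a function of $t\geq0$, the divisor $\lfloor\Delta+tF\rfloor$ jumps at a
sequence of rational numbers $0<t_1<t_2<\cdots$ tending to infinity. Put
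$t_0=0$ and
\[
G_i=\lfloor\Delta+t_iF\rfloor-\lfloor\Delta\rfloor,\qquad
\cL_i=\cL(-G_i).
\]
The $G_i$ are effective Cartier divisors supported on the fiber. We have
$\cL=\cL_0\supset\cL_1\supset\cdots$, and $\cL_i\subset\fm_y^k\cL$ as soon as
$t_i\geq k$.
\end{step}

\begin{step}[The graded pieces]\label{point2}
Fix $i\geq1$. We claim that the composite
\begin{equation}\label{eq-graded}
H^q(X,\cL_{i-1}/\cL_i)\to H^q(X,\cL/\cL_i)
\xrightarrow{\ g\ }H^q\bigl(X,\cL/\cL_i(-F)\bigr)
\end{equation}
is injective. Take an integer $r>t_i$, put $H_1=H$, and choose further general
members $H_2,\dots,H_r$ of our linear system, one after another. Set
\[
T=G_i-G_{i-1},\qquad G=G_i+F,\qquad
\Theta=\lfloor\Delta\rfloor+\{\Delta+t_iF\}+\frac{t_i}{r}\sum_{j=1}^rH_j.
\]
These divisors are carried by $D+\sum H_j$. Since no stratum lies in the
fiber, $\lfloor\Delta\rfloor$ and $F$ have no common component. So $\Theta$ is
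a boundary. From $H_j\sim-F$ we get $\Theta\sim_{\mathbb Q}\Delta-G_i$, that
is,
\[
\cL_i\sim_{\mathbb Q}\omega_X+\Theta.
\]
The divisor $T$ is the reduced sum of those components of $F$ whose
coefficient in $\Delta+t_iF$ is an integer. These do not occur in $\Theta$,
whereas all the other components of $F$, and those of $H$, do. Finally, $G$ is
a thickening of the fiber, so it is projective.

Thus Theorem \ref{compact} applies to $\cM=\cL_i$, and
\[
H^q(X,\cL_{i-1}/\cL_i)\to H^q\bigl(X,\cL(F+H)/\cL_i(H)\bigr)
\]
is injective. Multiplication by $g$ is an isomorphism from
$\cL(F+H)/\cL_i(H)$ onto $\cL/\cL_i(-F)$, which proves the claim.
\end{step}

\begin{step}[Formal functions]
Let $0\neq\xi\in(R^qf_*\cL)_y$. By Theorem \ref{grauert} (i), the image of
$\xi$ in $H^q(X,\cL/\cL_i)$ is nonzero for some $i\geq1$. For the least such
$i$, this image comes from a nonzero element of $H^q(X,\cL_{i-1}/\cL_i)$. By
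the injectivity of \eqref{eq-graded}, the image of $g\xi$ in
$H^q(X,\cL/\cL_i(-F))$ is nonzero.
\end{step}
Hence $g\xi\neq0$.
\end{proof}

The general case follows by slicing.

\begin{proof}[Proof of Theorem \ref{main} \textup{(i)}]
Put $\cF=R^qf_*\cL$. Call a coherent subsheaf $\cG\subset\cF$ \emph{bad} if it
is nonzero and its support contains $f(W)$ for no stratum $W$. By the identity
theorem, a bad subsheaf stays bad when $Y$ is shrunk around a point of its
support.

Suppose that an associated subvariety $P$ of $\cF$ is not the image of a
stratum. The images $f(W)$ contained in $P$ form a locally finite family of
proper analytic subsets of $P$. Shrink $Y$ around a smooth point of $P$ so as
to miss them. After a further shrinking, $\cO_P$ embeds in $\cF$ by
Theorem \ref{siu}, and its image is bad. It therefore suffices to show that
bad subsheaves do not exist.

Among all $f$, $(X,\Delta)$, $\cL$ and all bad $\cG$, choose one for which
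$P=\Supp\cG$ has the least dimension $d$. Shrink $Y$ so that $P$ is a
connected manifold. If $P$ is a point $y$, then a power of $\fm_y$ kills
$\cG$, contrary to Proposition \ref{point}.

So $d>0$, and we may assume that some holomorphic function $u$ on $Y$ is
nonconstant on $P$. Put $X_c=\{u\circ f=c\}$. Choose $c$ in the open set
$u(P)\subset\mathbb C$ such that
\begin{itemize}
\item[(1)] $X_c$ is general with respect to $(X,\Supp\Delta)$,
\item[(2)] $X_c$ contains no irreducible component of $W\cap f^{-1}(P)$, for
any stratum $W$ of $(X,\Delta)$,
\item[(3)] $u-c$ vanishes identically on no associated subvariety of
$\cF/\cG$.
\end{itemize}
This is possible because (1) excludes a set of measure zero, while (2) and (3)
exclude countably many values.

By (1), $(X_c,\Delta|_{X_c})$ is an snc pair with
$\omega_{X_c}\simeq\omega_X|_{X_c}$. So $\cL|_{X_c}$ satisfies the hypothesis
of (i). A stratum $W'$ of this pair is a hypersurface in a stratum $W$ of
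$(X,\Delta)$. If $f(W')\subset P$, then $W'$ is a component of the proper
analytic subset $W\cap f^{-1}(P)$ of $W$, which (2) forbids.

Finally, there are injections
\[
\cG/(u-c)\cG\hookrightarrow\cF/(u-c)\cF\hookrightarrow R^qf_*(\cL|_{X_c}).
\]
The first exists because $u-c$ acts injectively on $\cF/\cG$ by (3). The
second comes from $0\to\cL\xrightarrow{u-c}\cL\to\cL|_{X_c}\to0$. By
Nakayama's lemma, the sheaf on the left has support $P\cap\{u=c\}$, which is
nonempty of dimension $d-1$. It is thus a bad subsheaf, contradicting the
choice of $d$.
\end{proof}

\section{Proof of Theorem \ref{main} (ii)}\label{sec5}

We obtain an injectivity statement from (i) by the familiar passage to an
affine cone. Vanishing then follows by Koll\'ar's induction on hyperplane
sections (see \cite{kollar1} and \cite[\S 5]{ev}).

\begin{proof}[Proof of Theorem \ref{main} \textup{(ii)}]
Fix $z\in Z$ and shrink $Z$ so that $h=\pi\circ f$ is projective. Write
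$\mathcal H$ as a positive combination of $\pi$-ample line bundles. After
another shrinking, a high power of one of them embeds $Y$ in
$Z\times\mathbb P^r$. It is therefore enough to prove the following assertion.
\begin{itemize}
\item[$(*)$] Let $Y=Z\times\mathbb P^r$ and $\cA=f^*\cO(1)$, with $f$ and $h$
projective. If $\cL-(\omega_X+\Delta)-\varepsilon\cA$ is $h$-semiample for
some $0<\varepsilon<1$, then $(R^p\pi_*R^qf_*\cL)_z=0$ for all $p>0$ and
all $q$.
\end{itemize}
Let $s$ be a nonzero linear form on $\mathbb C^{r+1}$. We also regard it as a
section of $\cO(1)$ and of $\cA$. Choose it so that its divisor $X'\subset X$
is general with respect to $(X,\Supp\Delta)$.
\setcounter{step}{0}

\begin{step}[Injectivity]\label{van1}
We show that $s\colon R^qh_*\cL\to R^qh_*(\cL\otimes\cA)$ is injective at $z$
for all $q$.

Let $\rho\colon\widetilde X\to X$ be the total space of
$\cA^{-1}\subset\cO_X^{\oplus(r+1)}$. It is a closed subspace of
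$X\times\mathbb C^{r+1}$, so the induced map
$\widetilde h\colon\widetilde X\to Z\times\mathbb C^{r+1}$ is projective. The
zero section $X_0$ is the divisor of the tautological section $\tau$ of
$\rho^*\cA^{-1}$, and $\omega_{\widetilde X}(X_0)\simeq\rho^*\omega_X$. Put
$\widetilde\Delta=\rho^*\Delta+(1-\varepsilon)X_0$. Then
$(\widetilde X,\widetilde\Delta)$ is an snc pair whose strata are the
preimages of those of $(X,\Delta)$, and
\[
\rho^*\cL-(\omega_{\widetilde X}+\widetilde\Delta)\sim_{\mathbb R}
\rho^*\bigl(\cL-(\omega_X+\Delta)-\varepsilon\cA\bigr)
\]
is $\widetilde h$-semiample. The function $s$ on $Z\times\mathbb C^{r+1}$
pulls back to $\tau\cdot\rho^*s$, which vanishes identically on no stratum.
By (i), this function acts injectively on $R^q\widetilde h_*\rho^*\cL$.

Let $U$ be a neighborhood of $z$, and let $\xi\in H^q(h^{-1}(U),\cL)$ satisfy
$s\xi=0$. Then $(\tau\cdot\rho^*s)\,\rho^*\xi=0$. Hence $\rho^*\xi$ vanishes
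over a neighborhood of $(z,0)$. Restricting to $X_0$, we see that $\xi$
vanishes over a neighborhood of $z$.
\end{step}

\begin{step}[Induction]
We prove $(*)$ by induction on $r$, the case $r=0$ being trivial. From here
on, sheaves on $Z$ stand for their stalks at $z$. Put $\cF^q=R^qf_*\cL$; only
finitely many of these are nonzero.

Each $\cL\otimes\cA^{\otimes k}$ with $k\geq0$ satisfies the hypothesis of
$(*)$. For $k\gg0$ it satisfies the conclusion, by Theorem \ref{grauert} (ii).
By descending induction on $k$, we may thus assume that
\begin{equation}\label{eq-twist}
R^p\pi_*\bigl(\cF^q(1)\bigr)=0\quad\text{for all $p>0$ and all $q$}.
\end{equation}
The divisor $X'$ contains no stratum. So (i) shows that $s$ acts injectively
on every $\cF^q$, and we obtain exact sequences
\[
0\to\cF^q\xrightarrow{\ s\ }\cF^q(1)\to
R^qf_*\bigl((\cL\otimes\cA)|_{X'}\bigr)\to0.
\]
By adjunction,
\[
(\cL\otimes\cA)|_{X'}-(\omega_{X'}+\Delta|_{X'})\sim_{\mathbb R}
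\bigl(\cL-(\omega_X+\Delta)\bigr)|_{X'}.
\]
The induction hypothesis for $X'\to Z\times\mathbb P^{r-1}$ shows that the
last term of the sequence has no higher direct images under $\pi$. Together
with \eqref{eq-twist}, this gives $R^p\pi_*\cF^q=0$ for all $p\geq2$ and
all $q$.

The Leray spectral sequence of $\cL$ for $h=\pi\circ f$ therefore has only two
nonzero columns, and it identifies $R^1\pi_*\cF^q$ with a submodule of
$R^{q+1}h_*\cL$. By Step \ref{van1}, the composite
\[
R^1\pi_*\cF^q\hookrightarrow R^{q+1}h_*\cL
\xrightarrow{\ s\ }R^{q+1}h_*(\cL\otimes\cA)
\]
is injective. By functoriality of the spectral sequence, it factors through
$R^1\pi_*(\cF^q(1))$, which is zero by \eqref{eq-twist}. Hence
$R^1\pi_*\cF^q=0$ as well.
\end{step}
This proves $(*)$, and with it Theorem \ref{main}.
\end{proof}

\end{document}
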